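# Exact Limit Laws for the Highest Waves in Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak disorder focuses linear waves into caustics, where the intensity far exceeds its mean. The highest intensity on a cross-section of such a flow has so far been described by a Fréchet distribution with fitted parameters. We derive its distribution in the short-wavelength limit of the white-noise paraxial equation, for cross-sections of fixed length and for lengths growing as any power of the inverse wavelength. We find a sequence of Fréchet laws with the exact shape parameters 3, 5, 15/2, …, joined by explicit crossover laws. No constant is fitted.

---

A medium that deflects waves only slightly can still concentrate them strongly if they travel far enough. Ocean currents do this to swell [1,2], impurity potentials to electrons in semiconductors [3], and random scatterers to microwaves [4]. In each case the flow breaks up into branches bounded by caustics, and the largest waves are found there. To assess the risk they pose, one needs the distribution of the highest wave in a given region.

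Several parts of this problem are understood. Kulkarny and White obtained the statistics of the distance to the first caustic [5]. Berry showed that the intensity moments at short wavelengths are governed by a hierarchy of diffraction catastrophes [6]. For a one-dimensional phase screen, Hannay expressed these moments through the probabilities of ray coalescence and the associated diffraction patterns [7]. Kaplan derived the tail $I^{-2}$ of the cumulative intensity distribution at a point and estimated the typical height of the strongest branch [8]. The closest work is that of Metzger, Fleischmann, and Geisel [9], who studied the maximum over a cross-section. From the diffraction integral of a fold they argued that it scales as $(\lambda/\ell_c)^{-1/3}\epsilon^{2/9}$, where $\lambda$ is the wavelength and $\ell_c$ and $\epsilon$ are the correlation length and relative strength of the medium. They proposed a Fréchet distribution and fitted its three parameters to simulations, with shape parameter $62.5$. To our knowledge the distribution has not been derived from a wave equation.

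In this Letter, we give such a derivation. On a fixed cross-section we prove the scaling of Ref. [9] and identify the limit law, whose tail exponent is exactly 3. On long cross-sections we obtain Fréchet laws with shape parameters

$$\alpha_m=\frac{m(m+1)}{4},\qquad m=3,4,5,\dots,$$

where $m$ is determined by the length. The complete results are Eqs. (16)–(19). The idea of weighting catastrophes by their probabilities is that of Refs. [6,7]. A maximum also requires control of how high peaks interfere and cluster. This affects the answer, because the highest folds turn out to come in pairs of equal height.

We consider an initially plane wave in two dimensions. We measure the transverse coordinate $y$ in units of $\ell_c$ and the propagation distance $t$ in units of the focusing length $\ell_c\epsilon^{-2/3}$. The paraxial and white-noise approximations, which Ref. [9] applies to the rays, give the Itô–Schrödinger equation [10]

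$$ih\,d\psi=-\frac{h^2}{2}\partial_y^2\psi\,dt+\psi\circ W(dt,y),\qquad \psi(0,y)=1,\qquad h=\frac{\lambda}{2\pi\ell_c\epsilon^{2/3}}. \tag{1}$$

Here $\circ$ is the Stratonovich product, and $W$ is a centered Gaussian field with $\langle W(t,y)W(t',y')\rangle=\min(t,t')\,\mathcal C(y-y')$. We assume that $W(dt,y)$ is white noise smoothed in $y$ by a nonzero real Schwartz kernel, which includes Gaussian correlations. Equation (1) is our model, and we make no further uncontrolled approximation. We fix $t>0$ and study

$$I_{\max}=\max_{0\le y\le L}|\psi(t,y)|^2\qquad\text{as } h\to0 .$$

The ray starting at $X=s$ with $P=S=0$ obeys

$$dX=P\,d\tau,\qquad dP=-\partial_yW(d\tau,X),\qquad dS=\tfrac12P^2d\tau-W(d\tau,X). \tag{2}$$

Primes denote $s$-derivatives. We write $Y(s)=X_t(s)$ for the arrival point, and quantities without a time argument are taken at $t$. The process $Y(s)-s$ is stationary. The stability matrix $M=\begin{pmatrix}X'&B\\P'&E\end{pmatrix}$ has determinant 1.

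The field seen from a ray, $\widetilde W(\tau,x)=\int_0^\tau W(d\tau',X+x)$, is a martingale with the covariance of $W$, so it has the same law as $W$. The $s$-derivatives of the ray obey a triangular system of linear equations driven by the Brownian motions $\beta_j(\tau)=\partial_x^j\widetilde W(\tau,0)$. They therefore have finite moments of all orders, as do their suprema over $\tau\le t$ and over unit $s$-intervals [11].

We write $A\prec Z$ if, for every $\delta>0$, the event $|A|>h^{-\delta}Z$ has probability $O(h^\infty)$, that is, smaller than every power of $h$. Events of such small probability are discarded without comment. A variable whose moments are all bounded uniformly in $h$ is $\prec1$. The symbol $\simeq$ means that the ratio tends to 1, and $C$ denotes constants.

We first need a diffraction integral that holds at all caustics at once. Put $Q=X'+iB$, $\Pi=P'+iE$, and $\Gamma=\Pi/Q$. Since $\det M=1$, we have $\operatorname{Im}\Gamma=|Q|^{-2}$ and $|Q|^{-1}\le|\Pi|$. We claim that

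$$\psi(t,y)=\frac{1}{\sqrt{2\pi h}}\int Q^{-1/2}e^{i\Phi/h}\,ds+\Delta(y),\qquad \Phi=S+P(y-Y)+\tfrac12\Gamma(y-Y)^2, \tag{3}$$

where the supremum of $|\Delta|$ over a unit interval is $\prec1$. The relation $S'=PY'$ gives

$$\partial_s\Phi=(y-Y)\,\omega,\qquad \omega=-\frac{i}{Q}+\frac12\Gamma'(y-Y). \tag{4}$$

To prove Eq. (3), we adapt the Gaussian beam method [12] to white noise. The plane-wave solution is the superposition $\psi=(2\pi h)^{-1/2}\int g_s\,ds$ of the solutions with initial data $e^{-(y-s)^2/2h}$. Substituting $g_s=e^{i[S+P(y-X)]/h}f(\tau,z)$ with $z=(y-X)/\sqrt h$ gives

$$i\,df=-\tfrac12\partial_z^2f\,d\tau+f\circ dU,\qquad U=h^{-1}\big[\widetilde W(\tau,\sqrt h z)-\beta_0-\sqrt h z\beta_1\big].$$

If $U$ is replaced by $U^0=\beta_2z^2/2$, the solution is $f_0=Q^{-1/2}e^{i\Gamma z^2/2}$, which produces the integral in Eq. (3). Expand $U$ and $U^0$ in independent Brownian motions with real coefficients $U_n(z)$ and $U_n^0(z)$. Taylor's formula gives, for each $j$,

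$$\sum_n|\partial_z^jU_n|^2\le C(1+|z|)^{2\max(2-j,0)},\qquad \sum_n|\partial_z^j(U_n-U^0_n)|^2\le Ch(1+|z|)^6 .$$

Let $\|f\|_k^2=\sum_{i+j\le k}\|z^i\partial_z^jf\|_{L^2}^2$ and $e=f-f_0$. Apply Itô's formula to $\|Te\|_{L^2}^2$ for $T=z^i\partial_z^j$ with $i+j\le3$. Because the $U_n$ are real, the terms quadratic in $e$ cancel except for those containing $[T,\partial_z^2]$, $[T,U_n]$, or $[[T,U_n],U_n]$. By the first bound, these commutators again have total order at most 3 in $z$ and $\partial_z$. Every other term contains $(U_n-U_n^0)f_0$, and surplus powers of $z$ can be moved onto $f_0$. Hence, for every integer $q\geq1$,

$$\frac{d}{d\tau}\big\langle\|e\|_3^{2q}\big\rangle\le C\big\langle\|e\|_3^{2q}\big\rangle+Ch^q\big\langle\|f_0\|_8^{2q}\big\rangle . \tag{5}$$

By Gronwall's lemma, $h^{-1/2}\|e\|_3$ has bounded moments. Since $(1+z^2)|e|\le C\|e\|_3$, the error of one beam is at most $\sqrt h\,K_s(1+|y-s|)^{-2}$, where $K_s$ has bounded moments. Integration over $s$ proves the bound on $\Delta$.

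Next we need two statistical properties of the rays.

(A) For every $n$, the vector formed by $Y-s$, $P$, and their first $n$ derivatives at one point has a continuous, rapidly decreasing density. At two points a distance $d$ apart, any selection of these quantities has a joint density bounded by $C\min(1,d)^{-N}$, where $N$ depends on $n$.

(B) The joint density of $Y',\dots,Y^{(m-1)}$ is positive at the origin.

For (A) we use Malliavin's criterion [13]. Suppose that a random vector and all its Malliavin derivatives have all moments, and that the inverse determinant of its Malliavin covariance matrix has all moments. Then the vector has a Schwartz density, whose weighted suprema are bounded by powers of these moments. The first hypothesis follows from the triangular linear structure above, uniformly in the starting points.

For the second hypothesis, add a potential $k(\tau,y)$ to the medium. The linear response of the rays is

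$$\delta\binom{Y}{P}(s)=M_t(s)\int_0^t\binom{B_\tau(s)}{-X'_\tau(s)}\,\partial_yk\big(\tau,X_\tau(s)\big)\,d\tau . \tag{6}$$

On the vector of $s$-derivatives, the prefactor $M_t$ acts as a block triangular matrix of determinant 1, so we may drop it. Restricting the integral to $[0,\tau_0]$ can only decrease the covariance matrix. On this interval $X_\tau-s$, $X_\tau'-1$, $B_\tau/\tau-1$, and their derivatives are bounded by $K\tau_0^{1/3}$, where $K\geq1$ has all moments. After dividing the first component by $\tau_0$, the covariance matrix is therefore

$$\tau_0\left[\begin{pmatrix}1/3&-1/2\\-1/2&1\end{pmatrix}\otimes\Sigma+O(K\tau_0^{1/3})\right].$$

Here $\Sigma$ is the covariance of the derivatives $\partial_y^jW(1,y)$, $1\le j\le n+1$, at the one or two starting points. It is positive definite, because the spectrum of the medium is positive on an interval. For two points its least eigenvalue $\mu$ is at least a constant times a power of $\min(1,d)$. Indeed, the points decorrelate as $d\to\infty$, and as $d\to0$ the divided differences tend to linearly independent derivatives at one point. The choice $\tau_0=\min\{t,(\mu/CK)^3\}$ now bounds the determinant below by a constant times a power of $\mu/K$. This proves (A).

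It follows that the number of zeros of $Y^{(j)}$, $j\ge1$, in a unit interval has all moments. If there are more than $n/d$ zeros, with $1/d$ an integer, one of the $1/d$ cells of length $d$ contains $n$ of them. Rolle's theorem then gives $|Y^{(j)}|\le d^n\sup|Y^{(j+n)}|$ at the left end of that cell. By (A) this has total probability $O(d^{n-2})$, and $n$ is arbitrary.

For (B), write $\beta_j(\tau)=\beta_j^0(\tau)+\vartheta_j\tau$ for $2\le j\le m$, where the $\beta_j^0$ are Brownian bridges on $[0,t]$. The vector $\vartheta$ is a nondegenerate Gaussian independent of the bridges, which we hold fixed. Then $X'$ solves the Sturm–Liouville equation $-\ddot X'-\dot\beta_2^0X'=\vartheta_2X'$, and we can choose $\vartheta_2$ so that its first zero is at $\tau=t$. The derivative $Y^{(j)}$ depends only on $\vartheta_2,\dots,\vartheta_{j+1}$, and for $j\ge2$ it is affine in $\vartheta_{j+1}$. Variation of constants gives, for $j\geq1$,

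$$\frac{\partial Y^{(j)}}{\partial\vartheta_{j+1}}=\frac1{P'}\int_0^t (X_\tau')^{j+1}d\tau\neq0 . \tag{7}$$

Thus, for every realization of the bridges, the map $\vartheta\mapsto(Y',\dots,Y^{(m-1)})$ has a regular zero. Fatou's lemma, applied to the probability of a small cube divided by its volume, proves (B).

We now determine which rays can produce a very high wave. Fix $m\ge3$, an exponent $b$ with $1/(m+1)<b\le1/m$, and the intensity level $u=vh^{2b-1}$ with $v>0$. A piece of the initial wavefront of length $\rho$ that adds up in phase gives an intensity of order $\rho^2/h$. We therefore define

$$\rho=\sqrt{hu},\qquad D=h\rho^{-m},\qquad R=h^{m-1}\rho^{-2\alpha_m}. \tag{8}$$

Then $R$ is of order $h^\kappa$ with $\kappa=m-1-2b\alpha_m$, and $\rho/D$ is of order $h^{\gamma_0}$ with $\gamma_0=(m+1)b-1\in(0,b]$. For now we assume $\kappa>0$, which excludes only $b=1/3$. Choose $\gamma>0$ sufficiently small compared with $\gamma_0$ and $\kappa$, and then $\eta>0$ sufficiently small compared with $\gamma$.

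Let $J$ be an interval with $h^{-\eta/2}\le|J|\le h^{-\eta}$. Let $J^+$ and $J^-$ be this interval enlarged and shortened by $h^{-\eta/4}$ at each end. Because $|e^{i\Phi/h}|=e^{-(y-Y)^2/2h|Q|^2}$, only starting points with $|s-y|\prec1$ contribute to Eq. (3). For $y\in J$ they lie in $J^+$. We call a point $s$ *flat* if

$$|Y^{(j)}(s)|\le h^{1-\eta}\rho^{-j-1},\qquad 1\le j\le m-1 . \tag{9}$$

An $s$-interval without flat points contributes $o(\sqrt u)$ to Eq. (3), uniformly in $y\in J$. To see this, put $r=h^{\eta/2m}\rho$ and split the relevant range into $\prec1$ pieces on which $Y$ is monotone. Each piece has three parts.

- Where $|y-Y|>h^{2/5}$, the integrand is $O(h^\infty)$.
- Where $h/r\le|y-Y|\le h^{2/5}$, we have $1/\omega\prec1$ and $\omega'\prec1$. By Eq. (4), one integration by parts bounds the integral by $\prec r$, since $1/(y-Y)$ is monotone on each of the at most two subintervals and is bounded by $r/h$.
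- The part where $|y-Y|\le h/r$ is an interval. If its length were at least $r$, interpolation would give $|Y^{(j)}|\le C\big(hr^{-j-1}+r^{m-j}\sup|Y^{(m)}|\big)$ on it. As $r^{m+1}/h$ is a positive power of $h$, its points would be flat. So its length is less than $r$.

The total contribution is $\prec r/\sqrt h=h^{\eta/2m}\sqrt u$, as claimed.

We next remove three exceptional events, all referring to flat points in $J^+$:

(i) a flat point has $|Y^{(m-1)}|\le h^\gamma D$;

(ii) a flat point has $|Y^{(m)}|\le h^\gamma$;

(iii) two flat points are more than $h^{2\gamma}$ apart.

By Taylor's formula, the inequalities in Eq. (9), (i), and (ii) persist up to constant factors at the nearest point of the grid $\rho\mathbb Z$. Note that $\rho^{-1}\prod_{j=1}^{m-1}h\rho^{-j-1}=R$. Summing over the grid and using (A), we find that (i) and (ii) have probability at most $h^{\gamma-C\eta}R$, while (iii) has probability at most $h^{-2N\gamma-C\eta}R^2$. Together they have probability $O(h^{\gamma/2}R)$.

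Outside these events the geometry is simple. Within a distance $h^{2\gamma}D$ of a flat point we have $|Y^{(m-1)}|\ge h^\gamma D/2$, so $Y^{(m-2)}$ is monotone there. It has exactly one zero in this range, at a distance of at most $2h^{-\gamma-\eta}\rho$ from the flat point. We call this zero an *anchor*.

For $m\ge4$, all flat points share one anchor. Otherwise two of them, $s_0$ and $s_1$, would be separated by a distance $d$ with $h^{2\gamma}D/2\le d\le h^{2\gamma}$. Take the third divided difference of $Y^{(m-3)}$ at the nodes $s_0,s_0,s_1,s_1$. By Eq. (9) and the mean value theorem, there is an intermediate point with

$$|Y^{(m)}|\le Ch^{-\eta}D\left(\frac{\rho^2}{d^3}+\frac{\rho}{d^2}\right)\le Ch^{\gamma_0-4\gamma-\eta}.$$

Since $Y^{(m)}$ changes by $\prec h^{2\gamma}$ between this point and $s_0$, event (ii) would occur.

For $m=3$ an anchor $s_0$ is a fold, $Y'(s_0)=0$, and it has a twin. Within a distance $3h^{2\gamma}$ of $s_0$, the derivative $Y'''$ is constant up to a factor $1+o(1)$. Moreover $|Y''/Y'''|\le Ch^{-\gamma-\eta}D\ll h^{2\gamma}$ at $s_0$, because $D$ is of order $h^{\kappa/2}$. So $Y'$ has exactly one further zero $s_1$ in this range, and

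$$s_1-s_0\simeq-\frac{2Y''}{Y'''},\qquad Y''(s_1)\simeq-Y''(s_0),\qquad P'(s_1)\simeq P'(s_0).$$

For the last relation we used that $BP'=-1$ at a fold, so $1/P'\prec1$. The twins arrive at points separated by

$$|Y(s_1)-Y(s_0)|\simeq\tfrac16|Y''|(s_1-s_0)^2\ge h^{4\gamma}D^3 .$$

We count both twins as anchors. There are no others.

For every $m$, all flat points therefore lie in the windows $|s-s_0|\le h^{-2\gamma}\rho$ around the anchors. The contribution of one window to Eq. (3) has, up to an error $o(\sqrt u)$ uniform in $y$, the same modulus as

$$\sqrt{\frac{|P'|}{2\pi h}}\int_{-\infty}^{\infty}\exp\left\{\frac{iP'}{h}\left[(y-Y)\sigma-\sum_{j=1}^{m-1}\frac{Y^{(j)}\sigma^{j+1}}{(j+1)!}\right]\right\}d\sigma , \tag{10}$$

with all coefficients taken at $s_0$. We verify this in three steps.

First, Taylor expansion gives $|Y^{(j)}(s_0)|\le h^{1-C\gamma}\rho^{-j-1}$ for $1\le j<m$. Hence $Y$ and its Taylor polynomial vary by at most $h^{1-C\gamma}/\rho$ in the window. If $|y-Y(s_0)|$ exceeds twice this amount, integration by parts shows that both window integrals contribute $o(\sqrt u)$.

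Second, for the remaining $y$, Eq. (4) and $Y'E-BP'=1$ show that $\omega$ and $|Q|^{-1}$ equal $P'(s_0)$ and $|P'(s_0)|$ up to relative errors $O(h^{b-C\gamma})$. The quantity $\operatorname{Im}\Phi(s_0)/h$ and the variation of $\arg Q$ are equally small. Truncating the Taylor series changes the phase by $O(h^{\gamma_0-C\gamma})$. All these errors remain small after multiplication by the powers $h^{-C\gamma}$ that come from the size of the window and of the phase.

Third, outside the window the $(m-1)$th derivative of the phase in Eq. (10) with respect to $\sigma/\rho$ is at least $|P'|h^{-\gamma}/4$ in modulus. By van der Corput's lemma [14], a phase whose $k$th derivative exceeds $A$ in modulus on an interval, with $k\geq2$, gives an integral of at most $C_kA^{-1/k}$. These tails are therefore also $o(\sqrt u)$.

The first step also shows that twin folds do not interfere. Their separation $h^{4\gamma}D^3$ is much larger than the peak width $h^{1-C\gamma}/\rho=h^{-C\gamma}D\rho^2$.

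The peak intensity of Eq. (10) is

$$H(s_0)=u\,\mathcal A_m(a),\qquad \mathcal A_m(a)=\frac1{2\pi}\sup_{a_1\in\mathbb R}\left|\int_{-\infty}^\infty\exp\Big(i\sum_{j=1}^m\frac{a_jz^j}{j!}\Big)dz\right|^2 . \tag{11}$$

Here $a=(a_2,\dots,a_m)$ with $a_j=h^{-1}\rho^j|P'|^{1-j/2}Y^{(j-1)}$, so that $a_{m-1}=0$. An overall sign is immaterial, since $\mathcal A_m(-a)=\mathcal A_m(a)$. For a fold,

$$H=2\pi\,\mathrm{Ai}_*^2\,h^{-1/3}\left|\frac{4P'}{Y''^2}\right|^{1/3},\qquad \mathrm{Ai}_*=\max|\mathrm{Ai}|=0.5357\ldots$$

In particular, twins have the same height up to a factor $1+o(1)$.

We can now count the high peaks. Let $p_m(x_1,\dots,x_{m-1},w)$ be the joint density of $(Y',\dots,Y^{(m-1)},P')$. Let $n(u)$ be the mean number per unit length of all zeros of $Y^{(m-2)}$ with $H>u$. By the Kac–Rice formula [15], $n(u)$ is the integral of $|x_{m-1}|\,p_m$ over the set $\{x_{m-2}=0,\ H>u\}$. Changing variables by $x_{j-1}=h\rho^{-j}|w|^{j/2-1}a_j$ gives

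$$n(u)=R\int_{\mathcal A_m(a)>1}|a_m|\,|w|^{\alpha_m-m+1}\,p_m(x,w)\,da\,dw, \tag{12}$$

where $da$ integrates over $a_2,\dots,a_{m-2}$ and $a_m$. Define

$$V_m=\int_{\mathcal A_m(a)>1}|a_m|\,da,\qquad \Lambda_m=\int|w|^{\alpha_m-m+1}p_m(0,\dots,0,w)\,dw . \tag{13}$$

The number $V_m$ depends only on the diffraction pattern, and $\Lambda_m$ only on the rays.

Both numbers are finite and positive. For $\Lambda_m$ this follows from (A) and (B). Positivity of $V_m$ follows from $\mathcal A_m>0$ and the scaling $\mathcal A_m(\nu^ja_j)=\nu^{-2}\mathcal A_m(a_j)$, which also shows that the level sets of $\mathcal A_m$ have measure zero.

For finiteness of $V_m$ we use a sublevel argument of the kind known from Tarry's problem [16]. Let $\varphi$ be the polynomial phase in Eq. (11). For large $C_0$, integration by parts shows that the set $|\varphi'|\ge C_0$ contributes less than 1 to the integral. If $\mathcal A_m>1$, then for some $a_1$ we must have $|\varphi'|\le C_0$ on an interval of length $1/m$. On that interval $\varphi'',\dots,\varphi^{(m)}$ are bounded by a constant $C$. The map $(a,z)\mapsto(\varphi''(z),\dots,\varphi^{(m)}(z))$ is injective for $a_m\neq0$ and has Jacobian $|a_m|$. Hence $V_m/m\le(2C)^{m-1}$.

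Dominated convergence now applies to Eq. (12). For $b<1/m$ all $x_j$ tend to zero, and $n(u)\simeq V_m\Lambda_mR$. For $b=1/m$ the last one stays finite, and $n(u)\simeq h^{(m-3)/2}F_m(v)$ with

$$F_m(v)=\int_{\mathcal A_m(a)>v}|a_m|\,|w|^{\alpha_m-m+1}\,p_m\big(0,\dots,0,|w|^{m/2-1}a_m,w\big)\,da\,dw . \tag{14}$$

The mean number of peaks determines the probability of a high wave through

$$\Pr\Big(\max_{y\in J}|\psi|^2>u\Big)=|J|\,\big[\theta_m\,n(u)+o(R)\big],\qquad \theta_3=\tfrac12,\quad \theta_m=1\ \ (m\ge4). \tag{15}$$

To prove this, we count for $m=3$ only the folds with $Y''>0$. This selects one twin of each pair and halves the limit of Eq. (12).

For the upper bound, fix $\delta>0$. Outside the exceptional events, a wave above $u$ requires a counted zero in $J^+$ with $H>(1-\delta)u$. The probability of this is at most the mean number of such zeros.

For the lower bound, let $\mathcal N$ be the number of counted zeros in $J^-$ with $H>(1+\delta)u$ and with $(a,P')$ in a fixed compact subset of $\{a_m\ne0,\,P'\ne0\}$. These zeros are flat. Outside the exceptional events, $\mathcal N\le1$, and $\mathcal N=1$ implies a wave above $u$ in $J$. The exceptional events contribute only $o(R)$ to $\langle\mathcal N\rangle$, because $\mathcal N\prec h^{-\eta}$ and $h^\eta\mathcal N$ has bounded moments. Enlarging the compact set and letting $\delta\to0$ gives Eq. (15). In the language of extreme value theory [17], $\theta_m$ is the extremal index of the sequence of peaks.

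Finally, let $L=\ell h^{-\kappa}$ with $\ell>0$ fixed. Divide $[0,L]$ into blocks of length $h^{-\eta}$ separated by gaps of length $h^{-\eta/2}$. By Eq. (15), the probability that a gap or the last incomplete block contains a wave above $u$ tends to zero.

For each block $J$, replace the underlying white noise by a fresh independent copy at distances greater than $h^{-\eta/2}/2$ from $J$. The resulting media are mutually independent, and each has the law of $W$. Since the smoothing kernel is a Schwartz function, the change of the medium and of its derivatives has variance $O(h^\infty)$ within $2h^{-\eta/4}$ of $J$. Rays starting in $J^+$ stay in this region. Gronwall's lemma for Eq. (2) and for $M$ then shows that the integral in Eq. (3) changes by $O(h^\infty)$ on $J$. The block maxima thus agree with independent variables up to errors $o(u)$, and Eq. (15) gives $\Pr(I_{\max}\le u)-e^{-\theta_mLn(u)}\to0$.

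This yields the distribution of the highest wave for every $\kappa>0$. If $(m-3)/2<\kappa<(m-2)/2$, then for all $x>0$,

$$\boxed{\ \lim_{h\to0}\Pr\big(I_{\max}\le x\,I_m\big)=\exp\big(-x^{-\alpha_m}\big),\qquad I_m=\frac{\big(c_mL\,h^{m-1}\big)^{1/\alpha_m}}{h},\qquad c_m=\theta_mV_m\Lambda_m .\ } \tag{16}$$

At the boundaries $\kappa=(m-3)/2$ with $m\ge4$, for all $v>0$,

$$\lim_{h\to0}\Pr\big(h^{1-2/m}I_{\max}\le v\big)=\exp\big[-\ell F_m(v)\big]. \tag{17}$$

This is a proper distribution. By scaling, $F_m(v)\simeq c_mv^{-\alpha_m}$ as $v\to\infty$. As $v\to0$, $F_m(v)$ diverges because the range of $a_2$ grows to the whole line. Each factor $h^{-1/2}$ in the length thus brings in the next catastrophe:

| Range of $\kappa$ | Highest wave | Shape $\alpha_m$ | Scale $I_m$ |
|---|---|---|---|
| $0<\kappa<1/2$ | twin folds near a cusp | $3$ | $(c_3L/h)^{1/3}$ |
| $1/2<\kappa<1$ | cusp near a swallowtail | $5$ | $(c_4L/h^2)^{1/5}$ |
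| $1<\kappa<3/2$ | swallowtail near a butterfly | $15/2$ | $(c_5L/h^{7/2})^{2/15}$ |

There remains the case of fixed $L$, considered in Ref. [9]. We use Bulinskaya's lemma [15]: a smooth random map from $\mathbb R^k$ to $\mathbb R^{k+1}$ whose values have locally bounded densities almost surely misses any given point. With (A), it shows that the finitely many folds arriving near $[0,L]$ have $Y''\ne0$, arrive at distinct points, and avoid the endpoints. Take $m=3$ and $b=1/3$. With probability tending to 1, all relevant flat points lie in the windows of these folds. Neither the estimate for intervals without flat points nor the derivation of Eq. (10) used $\kappa>0$. Hence, in probability,

$$h^{1/3}I_{\max}\ \longrightarrow\ \mathcal M_L=2\pi\,\mathrm{Ai}_*^2\max_{\substack{Y'(s)=0\\ 0\le Y(s)\le L}}\left|\frac{4P'(s)}{Y''(s)^2}\right|^{1/3}, \tag{18}$$

with $\mathcal M_L=0$ if there is no fold. Since $h^{-1/3}\propto(\lambda/\ell_c)^{-1/3}\epsilon^{2/9}$, this proves the scaling proposed in Ref. [9].

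The tail of $\mathcal M_L$ follows from the same counting, with $D=v^{-3/2}$ replacing $h$ as the small parameter. A fold of scaled height above $v$ has $|Y''|\le C|P'|^{1/2}D$. Call a point flat if $|Y'|\le D^{2-\eta}$ and $|Y''|\le D^{1-\eta}$, and use the grid $D\mathbb Z$ within $D^{-\eta}$ of $[0,L]$. By (A), events (ii) and (iii), with $D$ in place of $h$, have probability $O(D^{2+\gamma/2})$. Outside them the high folds belong to a single twin pair, whose arrival points differ by $o(1)$. By stationarity, the mean number of folds above $v$ with $Y''>0$ that arrive in an interval is its length times $c_3v^{-3}[1+o(1)]$. The upper and lower bounds used for Eq. (15) then give

$$\Pr(\mathcal M_L>v)\simeq c_3\,L\,v^{-3}\qquad(v\to\infty). \tag{19}$$

The fold constant can be made more explicit. The Airy integral gives $V_3=4(2\pi\mathrm{Ai}_*^2)^3$, so

$$c_3=2\big(2\pi\mathrm{Ai}_*^2\big)^3\Lambda_3\approx11.72\,\big\langle\delta(Y')\,\delta(Y'')\,|P'|\big\rangle . \tag{20}$$

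The equations for $X'$ and $X''$ involve only $\beta_2$ and $\beta_3$. These are independent, with variances $\sigma_2^2=\mathcal C^{(4)}(0)$ and $\sigma_3^2=-\mathcal C^{(6)}(0)$ per unit time. Rescaling time and $X''$ gives $c_3=\sigma_2^{5/3}\sigma_3^{-1}g(\sigma_2^{2/3}t)$, with one function $g$ for all media. The medium therefore enters the first Fréchet law through just two numbers.

Equation (19) shows that a Fréchet law with shape $62.5$ cannot be the short-wavelength limit in this model. This does not conflict with its use as a fit at finite wavelength. For the parameters of Fig. 1 of Ref. [9], $h\approx0.04$, so the first crossover length $h^{-1/2}\approx5$ is already comparable to the cross-section $L=10$ used there. Our results hold at fixed scaled distance $t$, with the weak-disorder limit taken before $h\to0$, and we have not estimated the rate of convergence.

In conclusion, we have derived the short-wavelength distribution of the highest wave in a two-dimensional white-noise medium, for cross-sections of fixed length and of every power-law length. The shape parameters $m(m+1)/4$ are independent of the medium, and the scales are products of a diffraction constant and a ray average. The wavelength scaling $h^{-1/3}$ of Ref. [9] persists, with a factor $L^{1/3}$, up to $L\sim h^{-1/2}$. Beyond that length, cusps and then higher catastrophes take over. The corresponding problem in three dimensions, where umbilic caustics also compete, is not treated here.

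---

[1] B. S. White and B. Fornberg, J. Fluid Mech. **355**, 113 (1998).

[2] E. J. Heller, L. Kaplan, and A. Dahlen, J. Geophys. Res. **113**, C09023 (2008).

[3] M. A. Topinka *et al.*, Nature **410**, 183 (2001).

[4] R. Höhmann, U. Kuhl, H.-J. Stöckmann, L. Kaplan, and E. J. Heller, Phys. Rev. Lett. **104**, 093901 (2010).

[5] V. A. Kulkarny and B. S. White, Phys. Fluids **25**, 1770 (1982); B. S. White, SIAM J. Appl. Math. **44**, 127 (1984).

[6] M. V. Berry, J. Phys. A **10**, 2061 (1977); M. V. Berry and C. Upstill, Prog. Opt. **18**, 257 (1980).

[7] J. H. Hannay, Opt. Acta **29**, 1631 (1982).

[8] L. Kaplan, Phys. Rev. Lett. **89**, 184103 (2002).

[9] J. J. Metzger, R. Fleischmann, and T. Geisel, Phys. Rev. Lett. **112**, 203903 (2014); arXiv:1311.4578.

[10] D. A. Dawson and G. C. Papanicolaou, Appl. Math. Optim. **12**, 97 (1984).

[11] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).

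[12] E. J. Heller, J. Chem. Phys. **62**, 1544 (1975); G. A. Hagedorn, Commun. Math. Phys. **71**, 77 (1980); H. Liu, O. Runborg, and N. M. Tanushev, Math. Comp. **82**, 919 (2013).

[13] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Sec. 2.1.

[14] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[15] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009), Chaps. 3 and 6.

[16] G. I. Arkhipov, V. N. Chubarikov, and A. A. Karatsuba, *Trigonometric Sums in Number Theory and Analysis* (de Gruyter, 2004), Chap. 1.

[17] M. R. Leadbetter, G. Lindgren, and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes* (Springer, 1983).
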